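\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*),itemsep=2pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Gross Substitutes Is the Exact Frontier\\ of Budgeted Combinatorial Contracts}
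\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study budget-feasible contracts for teams of agents with combinatorial actions. Feldman, Gal-Tzur, Ponitka and Schlesinger (ITCS 2026) proved that the problem has no finite approximation for submodular rewards, and a constant-factor approximation for gross substitutes rewards. We show that the impossibility begins as soon as gross substitutes fails. Take \emph{any} reward function that is not gross substitutes. Merging a single copy of it with unit-demand functions yields instances that cannot be approximated within any finite factor using polynomially many value and demand queries. The instances are submodular whenever the function is. The bound holds with only two agents and for correlated equilibria, and it has an NP-hardness counterpart in which demand queries are easy.

We then determine what a small violation of the budget buys. For submodular rewards, if the algorithm may exceed the budget by a factor of $1+\delta$, the optimal approximation ratio for the reward is $1/(2\delta)$, up to an additive constant. For profit and welfare it is $\Theta(1/\delta)$. Finally, we settle the remaining budget $B=1$: reward stays inapproximable, while welfare admits a constant-factor approximation.
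\end{abstract}

\section{Introduction}

When effort cannot be observed, a team has to be motivated through a share in the outcome of its work \cite{Hol82}. The algorithmic study of this problem asks how to compute good shares when the members' contributions interact combinatorially \cite{BFN06,DEFK23,DEFK25a}. For example, a film producer may offer percentages of the revenue to a director, a writer and an editor. Each of them decides which of several tasks to carry out, and a task done by one can make a task of another redundant. Much of the revenue is already promised to distributors, so the percentages must fit within a fixed total.

In the model of \cite{DEFK25a}, each agent $i$ selects a subset of his costly actions $T_i$, and a reward function $f$ maps the selected actions to the probability of success. The principal promises agent $i$ a share $\alpha_i$ of the reward, and the agents play an equilibrium. For submodular $f$, the principal's optimal profit can be approximated within a constant using value and demand queries \cite{DEFK25a}.

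A budget constraint $\sum_i\alpha_i\le B$ changes this completely. Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26a} proved that for every $B\in(0,1)$, polynomially many queries to a submodular $f$ give no finite approximation to profit, reward or welfare. Their proof uses a specially designed reward function, many agents, and pure equilibria. They also gave a constant-factor approximation for gross substitutes (GS) rewards. This suggests two ways around the impossibility: find a tractable class of rewards larger than GS, or let the principal overspend slightly. We determine how far each of them goes.

\subsection{Our Results}

We call an objective \emph{sandwiched} if it lies between profit and reward at every equilibrium. This covers profit, welfare, reward, and all the BEST objectives of \cite{FGPS25,FGPS26a}. The total number of actions is denoted by $m$.

\paragraph{Inapproximability Beyond Gross Substitutes.}
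The \emph{merge} of two reward functions assigns each action to one of them, in the best possible way. Unit-demand functions are GS, and merging preserves GS. Our main result is that one non-GS ingredient in a merge, however small, rules out approximation.

\begin{maintheorem}[Maximality of Gross Substitutes; Theorem~\ref{thm:main}, Corollary~\ref{cor:dichotomy}]\label{intro:main}
Fix any reward function $g$ that is not GS, any $B\in(0,1)$ and any sandwiched objective. Consider rewards obtained by merging $g$ with unit-demand functions. For every function $K$, a randomized algorithm with polynomially many value and demand queries finds a $K(m)$-approximation only with exponentially small probability. For explicitly given rewards, a $2^{\poly(m)}$-approximation is NP-hard, although both kinds of queries take polynomial time. Both statements hold with two agents, and the hard rewards are submodular if $g$ is.
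\end{maintheorem}

We only use a restricted operation, the \emph{priority merge}, which preserves submodularity as well as GS. This gives a dichotomy: \emph{a class closed under priority merges admits a finite approximation if and only if it is contained in GS}. The inapproximability of the class of all submodular functions \cite{FGPS26a} is one case.

Randomization by the agents does not help. With two agents, the gap persists for correlated equilibria. With one agent who has a constant number of actions and many agents who have one, it persists for coarse correlated equilibria. We also obtain NP-hardness in the exact setting of \cite{FGPS26a}, where a single agent has two actions (Corollary~\ref{cor:twoactions}).

\paragraph{Tight Approximation Under Budget Augmentation.}
Our second result compares an algorithm that may spend $(1+\delta)B$ with the optimum under budget $B$.

\begin{maintheorem}[Budget Augmentation; Theorem~\ref{thm:aug}, Corollary~\ref{cor:aug}]
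For submodular rewards and any fixed $\delta>0$, the best approximation ratio for the reward achievable with polynomially many value and demand queries lies between $\frac1{2\delta}+1$ and $\frac1{2\delta}+C$, where $C$ is an absolute constant. The upper bound is attained in polynomial time. For every sandwiched objective and fixed $B<1$, the best ratio is $\Theta(1/\delta)$ as $\delta\to0$.
\end{maintheorem}

The lower bound needs only one agent with two actions, and it remains $\Omega(1/\delta)$ when $\delta$ tends to zero arbitrarily fast with $m$. It therefore contains the main theorem of \cite{FGPS26a} as a limiting case.

\paragraph{The Unbudgeted Case.}
At $B=1$, the algorithm of \cite{DEFK25a} handles profit, and the lower bound of \cite{FGPS26a} is not stated. We find that the other two standard objectives behave differently from each other.

\begin{maintheorem}[Budget One; Theorem~\ref{thm:one}]
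For submodular rewards and $B=1$, a convex combination of profit, welfare and reward admits a constant-factor approximation if reward has weight zero. Otherwise it admits no finite approximation with polynomially many queries.
\end{maintheorem}

\paragraph{Discussion: What Is Not Covered.}
A dichotomy needs some closure assumption, since a class with boundedly many actions can be solved by exhaustive search. Classes that are not closed under priority merges need separate arguments, and Appendix~\ref{app:coverage} gives one for coverage functions. That argument also covers coarse correlated equilibria with two agents, a combination that we do not obtain for every $g$. Under augmentation, we determine the leading constant for reward, but only the order of growth for profit and welfare.

\subsection{Our Techniques}

\paragraph{Inapproximability Beyond Gross Substitutes.}
From \cite{FGPS26a} we take the overall plan. One agent has a very valuable action $\G$ that uses up almost all of the budget, and he takes it only if the other agents perform a set of actions that is hard to find. In their construction, the hidden set is itself a place where GS fails. We cannot do this, because $g$ is fixed, arbitrary and known to the algorithm.

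We therefore separate the two roles. The function $g$ supplies only a complementarity: once a third action can be bought at a suitable price, some action $b$ raises the marginal value of some action $a$. The hiding is done by a transversal matroid, which is GS. The matroid keeps $a$ and $b$ occupied, so that they contribute nothing to $g$. Taking $\G$ frees $a$, and this is worth its cost only if $b$ is free too. So the other agents must span $b$ in the matroid without spanning $a$, or with few actions. Both tasks are hard.

\paragraph{Budget Augmentation.}
The algorithm for GS in \cite{FGPS26a} rests on the fact that an agent keeps his actions when the others stop working. We prove a quantitative substitute for submodular rewards. If the others stop working and the agent's share grows by a factor of $1+\delta$, he still generates a $1-(1+\delta)^{-2}\approx2\delta$ fraction of the reward of his former actions. The usual scaling argument \cite{DEFK25a,DEFK25b} gives about $\delta$. The second $\delta$ comes from the fact that his new choice was not a profitable deviation in the old equilibrium. A construction with two reward components of relative size $\delta$ shows that the factor $2$ is optimal.

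\subsection{Related Work}

\paragraph{Combinatorial Contracts.}
For a single agent, optimal contracts can be computed for GS rewards \cite{DEFK21} and for some larger classes \cite{BDFS26}. For teams without budgets, GS rewards admit no PTAS \cite{FGPS26b,FSS26}, and ultra rewards, which need not be submodular, admit no subexponential approximation \cite{FSS26}. Ezra, Feldman, Molina and Schlesinger \cite{EFMS26} study two agents without budgets. They rule out a PTAS for weighted matroid rank functions and any finite approximation for supermodular rewards. Correlated and coarse correlated equilibria are studied in \cite{DEFK25b}.

\paragraph{Contracts under Budget Constraints.}
With one action per agent, constant-factor approximations under budgets were given in \cite{FGPS25,AHT25}. For combinatorial actions, \cite{FGPS26a} is the closest work, and to our knowledge its impossibility theorem has not been strengthened since.

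\paragraph{Maximal Domains and Hidden Sets.}
Gul and Stacchetti \cite{GS99} showed that GS is a maximal domain for the existence of Walrasian equilibria; see also the correction in \cite{Yan15}. Theorem~\ref{intro:main} is a computational analogue. That merging can create complementarities outside GS goes back to Lehmann, Lehmann and Nisan \cite{LLN06}, and Lemma~\ref{lem:complement} is a form of this phenomenon. Our NP-hardness reduction is in the spirit of Stockmeyer's proof that shortest circuits in transversal matroids are hard to find (see \cite{McC83}). The hidden set of low rank in Section~\ref{sec:auglower} comes from \cite{GHIM09,SF11}.

\section{Model and Preliminaries}

\subsection{The Multi-Agent Combinatorial-Actions Setting}

There are $n$ agents with disjoint action sets $T_i$, whose union $T$ has size $m$. Action $j$ costs $c_j\ge0$, and $c(S)=\sum_{j\in S}c_j$. A \emph{reward function} is a monotone $f:2^T\to\mathbb{Q}_{\ge0}$ with $f(\emptyset)=0$. All numerical data are rational. We write $S_i=S\cap T_i$, $S_{-i}=S\setminus T_i$ and $f(X\mid S)=f(X\cup S)-f(S)$, and we use $S+e$ and $S-e$ for adding and removing one action.

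Dividing $f$ and $c$ by $f(T)$ turns $f$ into a probability and changes neither equilibria nor approximation ratios. We therefore allow $f(T)>1$, and regard every class of rewards as closed under positive scaling.

\paragraph{Utilities and Equilibria.}
A contract is a vector $\ba\in[0,1]^n$, and it is \emph{budget-feasible} if $\sum_i\alpha_i\le B$. Agent $i$'s utility from a profile $S\subseteq T$ is $\alpha_if(S)-c(S_i)$. An \emph{equilibrium} is a profile in which every $S_i$ is a best response to $S_{-i}$. We let $\CC(B)$ be the set of pairs $(\ba,S)$ in which $\ba$ is budget-feasible and $S$ is an equilibrium of $\ba$.

A distribution over profiles is a \emph{coarse correlated equilibrium} (CCE) if no agent gains in expectation by switching to a fixed set of actions. It is a \emph{correlated equilibrium} (CE) if this also holds conditioned on each value of $S_i$. Pure and mixed Nash equilibria are CEs, and CEs are CCEs.

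\paragraph{Reward Functions.}
A function $f$ is \emph{submodular} if $f(S+x)+f(S+y)\ge f(S)+f(S+x+y)$ for all $S$ and distinct $x,y\notin S$. It is \emph{unit-demand} if $f(S)=\max_{e\in S}f(\{e\})$. For gross substitutes \cite{KC82} we use the following characterization.

\begin{fact}[\cite{RGP02}; see \cite{PL17}]\label{fact:gs}
A reward function $g$ is GS if and only if it is submodular and, for all $Q$ and distinct $a,b,d\notin Q$,
\begin{equation}\label{eq:triple}
g(Q+a+b)+g(Q+d)\le\max\{g(Q+a+d)+g(Q+b),\ g(Q+b+d)+g(Q+a)\}.
\end{equation}
\end{fact}

The \emph{merge} of $g$ and $h$ is $S\mapsto\max_{I\subseteq S}\{g(S\setminus I)+h(I)\}$, where each function ignores the actions outside its ground set. Unit-demand functions are GS, and so is the merge of two GS functions \cite{LLN06,PL17}.

\paragraph{Access Oracles.}
A value query returns $f(S)$. A demand query at prices $(p_j)_{j\in T}$ returns a maximizer of $f(S)-\sum_{j\in S}p_j$. Our algorithms work for any tie-breaking. In our lower bounds, the oracle returns the first maximizer in a fixed order. All our hard families are obtained by \emph{lowering} a reference function, which makes demand queries easy to handle.

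\begin{lemma}[Hiding Lemma]\label{lem:hide}
Fix the agents, the costs, a set $E\subseteq T$ and a reward $f_0$. Let $f_H\le f_0$ be rewards indexed by a random $H$. Suppose that a relation ``$Y$ exposes $H$'' is such that $f_H(S)=f_0(S)$ unless $S\cap E$ exposes $H$, and each fixed $Y\subseteq E$ exposes $H$ with probability at most $\pi$. Run an algorithm with at most $\ell$ queries on $f_0$ and on $f_H$, using the same random bits. With probability at least $1-(\ell+1)\pi$, the two runs coincide and, if a profile $S$ is output, $S\cap E$ does not expose $H$.
\end{lemma}
\begin{proof}
Fix the random bits and consider the run on $f_0$. List the sets whose values are queried, the answers to demand queries, and the output. This list has at most $\ell+1$ sets and is independent of $H$. With probability at least $1-(\ell+1)\pi$, no listed $S$ has $S\cap E$ exposing $H$. Then the value queries have the same answers under $f_H$. If $S$ answers a demand query under $f_0$, then $f_H\le f_0$ and $f_H(S)=f_0(S)$ imply that the maximizers under $f_H$ include $S$ and are all maximizers under $f_0$. So $S$ is still the first one.
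\end{proof}

\subsection{Objectives and Maximization Problems}

The \emph{reward} of a pair $(\ba,S)$ is $f(S)$, its \emph{profit} is $(1-\sum_i\alpha_i)f(S)$, and its \emph{welfare} is $f(S)-c(S)$. An objective $\varphi$ is \emph{sandwiched} if $(1-\sum_i\alpha_i)f(S)\le\varphi(\ba,S)\le f(S)$ whenever $S$ is an equilibrium of $\ba$. Welfare is sandwiched because equilibrium utilities are nonnegative. For every sandwiched $\varphi$,
\begin{equation}\label{eq:sandwich}
(1-B)f(S)\le\varphi(\ba,S)\le f(S)\qquad\text{for all }(\ba,S)\in\CC(B).
\end{equation}
Let $\OPT_\varphi(B)$ be the optimal value of $\varphi$ over $\CC(B)$, and let $\OPT(B)$ be the optimal reward. A pair is a \emph{$K$-approximation} if its value is at least $\OPT_\varphi(B)/K$. It must belong to $\CC(B)$, except in Section~\ref{sec:aug}.

\section{Inapproximability Beyond Gross Substitutes}\label{sec:main}

Consider a bipartite graph between a set $U$ of actions and a set of \emph{slots}. Call $I\subseteq U$ \emph{independent} if it can be matched to distinct slots. The independent sets form a transversal matroid \cite{Oxl11}. We denote its closure by $\cl$, and say that $X$ \emph{spans} $e$ if $e\in\cl(X)$.

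\begin{definition}[Priority Merge]
Let $g$ be a reward function on $N$ with $g(N)\le1$. Take a bipartite graph as above, where $U$ may intersect $N$. Take positive integer weights $w$ on $U$ such that each action of $U\cap N$ has a weight that no other action has. Let
\[
h(S)=\max\{w(I): I\subseteq S\cap U\text{ independent}\}.
\]
The merge of $g$ and $h$, defined on $N\cup U$, is a \emph{priority merge} of $g$.
\end{definition}

The function $h$ is a merge of unit-demand functions, one for each slot, and so it is GS.

Fix $B$ and $\eps$. An instance is \emph{high} if $\OPT(B)\ge(1-\eps)f(T)$. It is \emph{low} for CE (or CCE) if every CE (or CCE) of every budget-feasible contract has expected reward at most $\eps f(T)$.

\begin{theorem}[Inapproximability Beyond Gross Substitutes]\label{thm:main}
Let $g$ be a reward function on $N$ that is not GS, scaled so that $g(N)=1/4$. Let $B\in(0,1]$ and $\eps=\eps(m)\in(0,1/2)$. Consider instances whose reward is a priority merge of $g$, in either of the following settings.
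\begin{itemize}[itemsep=0pt]
\item \emph{Two-agent setting:} there are two agents, and ``low'' refers to CE.
\item \emph{Team setting:} one agent has $|N|+1$ actions, every other agent has one, and ``low'' refers to CCE.
\end{itemize}
In each setting:
\begin{enumerate}
\item Distinguishing high from low instances with probability $2/3$ requires $\Omega(2^m/\sqrt m)$ value and demand queries. Moreover, there is a distribution over high instances on which any algorithm with polynomially many queries finds $(\ba,S)\in\CC(B)$ with $f(S)>\eps f(T)$ with probability only $2^{-\Omega(m)}$.
\item If the merge is given explicitly and $\eps=2^{-\poly(m)}$, distinguishing high from low instances is NP-hard.
\end{enumerate}
\end{theorem}

The query bound is nearly optimal, since $2^m$ value queries reveal $f$.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Let $\mathcal F$ be a class of rewards closed under priority merges, let $B\in(0,1)$, and let $\varphi$ be sandwiched. If every member of $\mathcal F$ is GS, then $\varphi$ has a polynomial-time constant-factor approximation on $\mathcal F$ using value queries. Otherwise, for every function $K$, polynomially many value and demand queries yield a $K(m)$-approximation only with probability $2^{-\Omega(m)}$ in the worst case, and a $2^{\poly(m)}$-approximation is NP-hard on explicit instances.
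\end{corollary}
\begin{proof}
For GS rewards, \cite[Corollary~4.2]{FGPS26a} gives a polynomial-time constant-factor approximation to $\OPT(B)$ using value queries. By~\eqref{eq:sandwich}, passing to $\varphi$ loses a factor of at most $1/(1-B)$. (For BEST objectives, that corollary gives a constant independent of $B$.) Otherwise, apply Theorem~\ref{thm:main} to a non-GS member of $\mathcal F$, with $\eps$ such that $(1-B)(1-\eps)>K(m)\eps$. By~\eqref{eq:sandwich}, a $K(m)$-approximation on a high instance has reward above $\eps f(T)$.
\end{proof}

We first establish the properties of priority merges and extract a complementarity from $g$. We then reduce the contract problem to a search problem in the matroid, and finally show that this search problem is hard.

\subsection{Priority Merges and Complementarities}

For a priority merge, define the set of \emph{released} actions by
\[
R(S)=\{e\in S\cap N:\ e\notin U,\text{ or $e$ is spanned by the heavier actions of }S\cap U\}.
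\]
Note that $S\subseteq S'$ implies $R(S)\subseteq R(S')$.

\begin{lemma}[Priority Merges]\label{lem:merge}
Let $f$ be a priority merge of $g$.
\begin{enumerate}
\item $f(S)=h(S)+g(R(S))$ for all $S$.
\item If $g$ is GS then so is $f$, and if $g$ is submodular then so is $f$.
\item For fixed $g$, value and demand queries to $f$ take polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity of $g$,
\begin{equation}\label{eq:merge}
f(S)=\max\{w(I)+g((S\cap N)\setminus I): I\subseteq S\cap U\text{ independent}\}.
\end{equation}

(a) If $w(I)<h(S)$, then $w(I)\le h(S)-1$. Since $g\le1$, the maximum in~\eqref{eq:merge} is attained by a set $I$ of maximum weight. For every threshold, such an $I$ contains a basis of the actions of $S\cap U$ whose weight is at least that threshold. Hence an action with a unique weight lies in $I$ if and only if the heavier actions do not span it. So $(S\cap N)\setminus I=R(S)$ for every maximum-weight $I$, which proves (a). It also shows that an action $e\in S\cap N$ lies in $R(S)$ if and only if $h(S-e)=h(S)$.

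(b) Merging preserves GS. Suppose that $g$ is submodular, and fix $S$ and distinct $x,y\notin S$. The number $\Delta=h(S+x)+h(S+y)-h(S)-h(S+x+y)$ is a nonnegative integer. By (a), we need
\begin{equation}\label{eq:sub}
g(R(S+x+y))+g(R(S))\le g(R(S+x))+g(R(S+y))+\Delta .
\end{equation}
If $\Delta\ge1$, this follows from $0\le g\le1$ and $R(S)\subseteq R(S+x)$.

Let $\Delta=0$. We claim that every $e\in R(S+x+y)$ lies in $R(S+x)\cup R(S+y)$. If $e=x$, then $h(S+x+y)=h(S+y)$, so $h(S+x)=h(S)$ and $x\in R(S+x)$. The case $e=y$ is symmetric. If $e\in S$ lies in neither set, then \eqref{eq:triple} for $h$ with $Q=S-e$ gives
\begin{align*}
h(S+x+y)+h(S)&=h(Q+x+y)+h(Q+e)\\
&\le\max\{h(S+x)+h(Q+y),\ h(S+y)+h(Q+x)\}<h(S+x)+h(S+y),
\end{align*}
contradicting $\Delta=0$. This proves the claim. Since also $R(S)\subseteq R(S+x)\cap R(S+y)$, \eqref{eq:sub} follows from the monotonicity and submodularity of $g$.

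(c) Value queries follow from (a). In a demand query, actions of negative price are always taken, so we may treat their price as zero. Enumerate the set $X\subseteq N$ assigned to $g$. For each $X$, the best $I\subseteq U\setminus X$ is given by a maximum-weight matching with weights $w(e)-p_e$.
\end{proof}

From now on, $g$ is the function of Theorem~\ref{thm:main}.

\begin{lemma}[Complementarity]\label{lem:complement}
There are distinct $a,b\in N$, disjoint sets $Q,D\subseteq N\setminus\{a,b\}$ with $|D|\le1$, and $p\in[0,1/4]$ such that the function
\[
v(X)=\max_{D'\subseteq D}\{g(Q\cup X\cup D')-p|D'|\},\qquad X\subseteq\{a,b\},
\]
satisfies $v(\{a,b\})-v(\{b\})>v(\{a\})-v(\emptyset)$. Moreover, $D'=D$ attains the maximum for $X=\emptyset$ and for $X=\{b\}$.
\end{lemma}
\begin{proof}
If $g$ is not submodular, take $Q,a,b$ that violate submodularity, with $D=\emptyset$ and $p=0$. Otherwise, by Fact~\ref{fact:gs}, some $Q,a,b,d$ violate~\eqref{eq:triple}. Let $D=\{d\}$ and $p=g(Q+b+d)-g(Q+b)$. Then $v(\{b\})=g(Q+b)=g(Q+b+d)-p$, and submodularity gives $v(\emptyset)=g(Q+d)-p$. Therefore
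\begin{align*}
v(\{a\})+v(\{b\})&=\max\{g(Q+a)+g(Q+b+d),\ g(Q+a+d)+g(Q+b)\}-p\\
&<g(Q+a+b)+g(Q+d)-p\ \le\ v(\{a,b\})+v(\emptyset).\qedhere
\end{align*}
\end{proof}

Fix these objects, and let
\[
\tau=v(\{a,b\})-v(\{b\}),\qquad \sigma=\tau-\bigl(v(\{a\})-v(\emptyset)\bigr).
\]
Since $v$ is monotone with values in $[0,1/4]$, we have $0<\sigma\le\tau\le1/4$.

\subsection{From Locks to Contracts}

\begin{definition}[Locks and Keys]
A \emph{lock} consists of an integer $k\ge1$ and a bipartite graph between slots and actions $U=E\sqcup Z\sqcup\{a,b,\G\}$. We require that $E\ne\emptyset$, that $U\cap N=\{a,b\}$, that $Z$ is independent, and that $a$ and $\G$ have the same single neighbor $s_0$. The lock is \emph{simple} if $Z=\emptyset$ and $s_0$ has no other neighbors.

A set $Y\subseteq E$ is \emph{jammed} if $a\in\cl(Y\cup Z+b)$. A set that is not jammed is a \emph{key} if $b\in\cl(Y\cup Z)$, and is \emph{idle} otherwise.
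\end{definition}

The actions $a$ and $\G$ are parallel, so a set spans one if and only if it spans the other. In a simple lock no set is jammed.

\begin{definition}[The Instances of a Lock]
Given a lock, let
\[
W=3k+4,\qquad L=W|E\cup Z|+4,\qquad M=\lceil L/\eps\rceil,\qquad \gamma=\frac{\sigma B}{4M},\qquad\beta=B-\gamma .
\]
\begin{itemize}[itemsep=2pt]
\item The reward $f$ on $T=N\cup U$ is the priority merge of $g$ with weights $w(a)=1$, $w(b)=2$, $w(e)=W$ for $e\in E\cup Z$, and $w(\G)=M$.
\item Agent $0$ owns $N\cup Z+\G$. The actions of $\Phi=Q\cup Z\cup\{a,b\}$ cost $0$. The action in $D$, if there is one, costs $\beta p$. The action $\G$ costs $\beta(M-1+\tau)$. His remaining actions cost $1$.
\item Each action of $E$ costs $\kappa=(W-3)\gamma/k$. In the \emph{two-agent instance}, one helper owns all of $E$. In the \emph{team instance}, defined only for simple locks, each action of $E$ has its own helper.
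\end{itemize}
\end{definition}

By~\eqref{eq:merge},
\begin{equation}\label{eq:scale}
f(S)\le L\le\eps M\ \text{ if }\G\notin S,\qquad M\le f(S)\le M+L\ \text{ if }\G\in S .
\end{equation}
Thus profiles without $\G$ have reward at most $L\le\eps f(T)$, and profiles with $\G$ have reward at least $(1-\eps)f(T)$. Also $\gamma f(T)\le\sigma B/2<\beta\sigma$.

Let $u_\alpha(X,Y)=\alpha f(X\cup Y)-c(X)$ be the utility of agent $0$ when his share is $\alpha$, he takes $X$, and the helpers take $Y$. Let $X^\circ=\Phi\cup D$. We will use the identity
\begin{equation}\label{eq:shift}
u_\alpha(X,Y)-u_\alpha(X^\circ,Y)=u_\beta(X,Y)-u_\beta(X^\circ,Y)+(\alpha-\beta)\bigl(f(X\cup Y)-f(X^\circ\cup Y)\bigr).
\end{equation}

\begin{lemma}[Incentives of Agent $0$]\label{lem:incentives}
Let $Y\subseteq E$.
\begin{enumerate}
\item If $Y$ is a key, then at share $\beta$ some best response to $Y$ contains $\Phi+\G$.
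\item If $Y$ is not a key, then $u_\alpha(X,Y)<u_\alpha(X^\circ,Y)$ for every $\alpha\in[0,B]$ and every $X\ni\G$.
\item If $Y$ is not jammed, then $X^\circ$ is a best response to $Y$ at share $\beta$. If $Y$ is idle, this holds at every share in $[\beta,B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $\Phi$ to a set costs nothing. An action of agent $0$ outside $X^\circ+\G$ costs $1$ and adds at most $1/4$ to the reward, since it is not in $U$. So it suffices to consider the sets $\Phi\cup D'$ and $\Phi\cup D'+\G$ with $D'\subseteq D$. Let $S=\Phi\cup D'\cup Y$. The value $h_Y=h(S)$ does not depend on $D'$. We first consider the share $\beta$.

\emph{Suppose that $Y$ is not jammed.} Let $R_Y=\{b\}$ if $Y$ is a key, and $R_Y=\emptyset$ if it is idle. The matroid restricted to $(S+\G)\cap U$ is the direct sum of its restriction to $Y\cup Z+b$ and the parallel pair $\{a,\G\}$. Hence
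\[
h(S+\G)=h_Y+M-1,\qquad R(S)=Q\cup D'\cup R_Y,\qquad R(S+\G)=R(S)+a .
\]
By Lemma~\ref{lem:merge}(a), the best utility without $\G$ is $\beta(h_Y+v(R_Y))$, and by Lemma~\ref{lem:complement} it is attained by $X^\circ$. The best utility with $\G$ is $\beta(h_Y+v(R_Y+a)-\tau)$. The two are equal if $Y$ is a key, and the latter is smaller by $\beta\sigma$ if $Y$ is idle. This proves (a) and the first part of (c).

\emph{Suppose that $Y$ is jammed.} A maximum-weight independent subset $I$ of $S+\G$ contains the heaviest action $\G$, and therefore not $a$. The set $Y\cup Z+b$ spans $\G$ and its subset $I-\G$ does not. So $I-\G$ stays independent when we add some action of $Y\cup Z+b$, which has weight at least $2$. Thus $h(S+\G)\le h_Y+M-2$. Every set containing $\G$ then has utility at most
\[
\beta(h_Y+M-2+\tfrac14)-\beta(M-1)=\beta(h_Y-\tfrac34),
\]
while $X^\circ$ has utility at least $\beta(h_Y-\frac14)$.

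So if $Y$ is not a key and $X\ni\G$, then $u_\beta(X,Y)-u_\beta(X^\circ,Y)\le-\beta\sigma$. By~\eqref{eq:scale}, $f(X\cup Y)-f(X^\circ\cup Y)\in[0,f(T)]$. For $\alpha\le B$, the last term of~\eqref{eq:shift} is therefore at most $\gamma f(T)<\beta\sigma$, which proves (b). Finally, if $X\subseteq X^\circ$ and $\alpha\ge\beta$, the last term of~\eqref{eq:shift} is nonpositive. Together with (b), this proves the second part of (c).
\end{proof}

\begin{lemma}[Keys Are Sufficient]\label{lem:complete}
If the lock has a key, its two-agent instance is high. If the lock is simple and has a key of size at most $k$, its team instance is high.
\end{lemma}
\begin{proof}
Let $Y$ be such a key. Since $Z$ is independent, we can delete actions of $Y$ until $Y\cup Z$ is independent, without changing its closure. Then $Y$ is still a key and $Y\cup Z+\G$ is independent. In the two-agent instance, we next add actions of $E$ to $Y$ for as long as $Y\cup Z+\G$ stays independent. The result is still a key, because $Y\cup Z$ spans $b$ and does not span $\G$.

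Pay $\beta$ to agent $0$, and let $X\supseteq\Phi+\G$ be a best response to $Y$, as in Lemma~\ref{lem:incentives}(a). By~\eqref{eq:merge}, for every $Y'\subseteq E$,
\[
f(X\cup Y)\ge w(Y\cup Z+\G)+g(X\cap N),\qquad f(X\cup Y')\le w(Y'\cup Z+\G)+3+g(X\cap N).
\]
Hence
\begin{equation}\label{eq:helper}
f(X\cup Y)-f(X\cup Y')\ge(W-3)(|Y|-|Y'|)\qquad\text{whenever }|Y'|<|Y|.
\end{equation}

In the team instance, pay $\gamma/k$ to each helper in $Y$ and nothing to the others. By~\eqref{eq:helper}, each helper in $Y$ gains at least $\kappa$ from working. The unpaid helpers prefer not to work.

In the two-agent instance, pay $\gamma$ to the helper. By~\eqref{eq:helper} and $\kappa\le(W-3)\gamma$, he does not gain from a set with fewer actions. The set $Y\cup Z+\G$ is a greedy basis of $U$, so $f(X\cup Y')\le h(U)+g(X\cap N)\le f(X\cup Y)$ for all $Y'$. Hence he does not gain from a set with at least as many actions either.

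In both cases the total payment is at most $B$, and $X\cup Y$ is an equilibrium containing $\G$.
\end{proof}

\begin{lemma}[Keys Are Necessary]\label{lem:sound}
Fix a budget-feasible contract. In the two-agent instance, every CE with expected reward above $L$ has a profile $S$ in its support such that $S\cap E$ is a key. In the team instance, every CCE with expected reward above $L$ has a profile $S$ in its support such that $S\cap E$ is a key of size at most $k$.
\end{lemma}
\begin{proof}
Write the random profile as $X\cup Y$, where $Y\subseteq E$ and $X$ belongs to agent $0$. By~\eqref{eq:scale}, $\G\in X$ with positive probability. In a CE in which $Y$ is never a key, agent $0$ would gain by switching to $X^\circ$ whenever $\G\in X$, by Lemma~\ref{lem:incentives}(b). This proves the first claim.

Now consider a CCE of the team instance, where no set is jammed. Since agent $0$ does not gain from always playing $X^\circ$, the left side of~\eqref{eq:shift} has nonnegative expectation at $\alpha=\alpha_0$. If $\alpha_0<\beta$, then Lemma~\ref{lem:incentives}(c) and~\eqref{eq:shift} give $\Ex f(X\cup Y)\le\Ex f(X^\circ\cup Y)\le L$, contrary to assumption.

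So $\alpha_0\ge\beta$, and the helpers receive at most $\gamma$ in total. By~\eqref{eq:merge}, an action of $E$ adds at most $W$ to the reward. A helper with share below $\kappa/W$ thus strictly loses from working, whatever the others do, and never works in a CCE. The number of remaining helpers is at most $\gamma W/\kappa=k(3k+4)/(3k+1)<k+1$. Hence $|Y|\le k$ always. If $Y$ were always idle, then by Lemma~\ref{lem:incentives}(b,c) the left side of~\eqref{eq:shift} would be nonpositive always, and negative whenever $\G\in X$. This contradicts its nonnegative expectation.
\end{proof}

\subsection{Keys Are Hard to Find}

In the rest of this section, a key is \emph{valid} if we are in the two-agent setting, or if it has size at most $k$. By the last two lemmas, an instance is high if its lock has a valid key and low otherwise. Moreover, if $(\ba,S)\in\CC(B)$ has reward above $\eps f(T)$, then $S\cap E$ is a valid key.

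\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $|E|=2k$ and $Z=\emptyset$, so that $m=2k+|N|+1$. The \emph{reference lock} has slots $s_1,\dots,s_k,s_*$, each adjacent to all of $E+b$. In the two-agent setting we let $s_0=s_*$, and in the team setting $s_0$ is an additional slot. For $H\subseteq E$ of size $k$, the \emph{$H$-lock} is obtained by deleting the edges between $s_*$ and $H+b$. Let $f_0$ and $f_H$ be the corresponding rewards. The costs do not depend on $H$.

A set $J\subseteq E+b$ is independent if and only if $|J|\le k+1$, with one exception: $H+b$ is dependent in the $H$-lock. The sets $J+a$ and $J+\G$ are independent if and only if $|J|\le k$ in the two-agent setting, and if and only if $J$ is independent in the team setting.

Hence a set $Y\subseteq E$ of size at most $k$ spans $b$ exactly when $Y=H$ in the $H$-lock, and in that case it is not jammed. Larger sets are jammed in the two-agent setting and are too large in the team setting. So the reference lock has no valid key, and $H$ is the unique valid key of the $H$-lock.

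Deleting edges gives $f_H\le f_0$. Suppose that $f_H(S)<f_0(S)$, and let $I$ be a maximum-weight independent subset of $S$ in the reference lock. It attains~\eqref{eq:merge} for $f_0$, so it must be dependent in the $H$-lock. Thus $I\cap(E+b)=H+b$. Any action of $(S\cap E)\setminus H$ could replace $b$ in $I$ and increase its weight, so $S\cap E=H$. In particular $f_H(T)=f_0(T)$.

Choose $H$ uniformly, and say that $Y$ exposes $H$ if $Y=H$. Lemma~\ref{lem:hide} applies with $\pi=1/\binom{2k}{k}$. Except with probability $(\ell+1)\pi$, an algorithm with $\ell$ queries behaves identically on the high instance $f_H$ and the low instance $f_0$, and does not output a profile with $S\cap E=H$. Both claims follow, since $\binom{2k}{k}=\Omega(2^m/\sqrt m)$ for fixed $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We reduce from \textsc{Vertex Cover}. Let $(V,F)$ be a graph with $F\neq\emptyset$, and let $t\le|V|$ be the target size. The slots are $V\sqcup F\sqcup\{s_0\}$, and $k=|F|+t$. The set $E$ contains an action $y_x$ for each vertex $x$, adjacent to slot $x$. It also contains an action $y_{e,x}$ for each edge $e$ and endpoint $x\in e$, adjacent to slots $e$ and $x$. The action $b$ is adjacent to all slots in $F$. In the team setting $Z=\emptyset$. In the two-agent setting $Z$ consists of $|V|-t$ actions, each adjacent to all slots in $V+s_0$. The resulting instance has polynomial size. It remains to show that a valid key exists if and only if there is a vertex cover of size at most $t$.

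Given such a cover $C$, we may assume that $|C|=t$. Choose an endpoint $x(e)\in C$ of each edge $e$, and let
\[
Y=\{y_x:x\in C\}\cup\{y_{e,x(e)}:e\in F\}.
\]
Then $|Y|=k$. We can match $Y$ onto $C\cup F$, match $Z$ into $V\setminus C$, and match $a$ to $s_0$. So $Y\cup Z+a$ is independent. The set $Y+b$ has only $k$ neighbors, so $Y$ spans $b$. Thus $Y$ is a valid key.

Conversely, let $Y$ be a valid key. As in Lemma~\ref{lem:complete}, we may assume that $Y\cup Z+a$ is independent, and we fix a matching of it. Let $J+b$ be the circuit contained in $Y\cup Z+b$, and let $\Gamma$ be its set of neighbors. All proper subsets of $J+b$ are independent, so Hall's theorem gives $|\Gamma|\le|J|$. Hence the matching maps $J$ \emph{onto} $\Gamma$. The slot $s_0$ is taken by $a$, so $s_0\notin\Gamma$ and $J\cap Z=\emptyset$. Since $b$ is adjacent to all of $F$, we have $\Gamma=F\cup C$ for some $C\subseteq V$.

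Each slot $e\in F$ is taken by some $y_{e,x}\in J$, whose other neighbor $x$ lies in $C$. So $C$ is a vertex cover. In the team setting, $|F|+|C|=|J|\le k$. In the two-agent setting, the $|V|-t$ actions of $Z$ are matched into $V\setminus C$. In both cases $|C|\le t$.
\end{proof}

\begin{corollary}[NP-Hardness with One Extra Action]\label{cor:twoactions}
For every $B\in(0,1)$ and sandwiched $\varphi$, a $2^{\poly(m)}$-approximation is NP-hard for submodular rewards with polynomial-time value and demand queries, even if one agent has two actions and all others have one.
\end{corollary}
\begin{proof}
Let $N=\{a,b,d\}$ and $g(X)=\frac18\min\{2,\,|X\cap\{a,b\}|+2\cdot\one[d\in X]\}$. This function is submodular and violates~\eqref{eq:triple} at $Q=\emptyset$. In the team instance, agent $0$ owns $a,b,d,\G$, and $a,b$ cost nothing. Delete $a$ and $b$, and use the reward $f(\,\cdot\mid\{a,b\})$. It is submodular and has polynomial-time oracles by Lemma~\ref{lem:merge}.

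Adding free actions never hurts an agent, so $S$ is an equilibrium of the new instance if and only if $S+a+b$ is one of the old instance. The equilibrium of Lemma~\ref{lem:complete} contains $a$ and $b$, and $f(\{a,b\})\le4$. So the new optimal reward is at least $M-4\ge(1/\eps-1)L$ if there is a valid key, and at most $L$ otherwise. Now apply~\eqref{eq:sandwich}.
\end{proof}

\section{Tight Approximation Under Budget Augmentation}\label{sec:aug}

In this section $f$ is submodular. The algorithm may return any pair in $\CC((1+\delta)B)$, and it is compared with the optimum over $\CC(B)$. We use two results of \cite{DEFK25a}.

\begin{fact}[\cite{DEFK25a}]\label{fact:defk}
\leavevmode
\begin{enumerate}
\item Given a contract $\ba$, every demand set at the prices $c_j/\alpha_i$, for $j\in T_i$, is an equilibrium of $\ba$. If $\alpha_i=0$, the price is read as $0$ when $c_j=0$ and as prohibitively large otherwise.
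\item There are a constant $\rho$ and a polynomial-time algorithm with value and demand queries that, for submodular $f$, computes a contract all of whose equilibria are $\rho$-approximations to the optimal unbudgeted profit.
\end{enumerate}
\end{fact}

\begin{theorem}[Budget Augmentation]\label{thm:aug}
Let $B,\delta>0$ with $(1+\delta)B\le1$, and consider the reward objective.
\begin{enumerate}
\item A polynomial-time algorithm with value and demand queries achieves the ratio $\frac1{2\delta}+1+24\rho$.
\item For every fixed $\eta\in(0,1)$, an algorithm with polynomially many value and demand queries achieves the ratio $\frac{1-\eta}{2\delta}+1$ only with probability $2^{-\Omega(m)}$ in the worst case. Here $\delta$ may depend arbitrarily on $m$. The bound holds when one agent has two actions and the other actions belong either all to one agent or each to a different agent.
\end{enumerate}
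\end{theorem}

Applying~\eqref{eq:sandwich} with the budgets $B$ and $(1+\delta)B$ gives the following.

\begin{corollary}\label{cor:aug}
For every fixed $B\in(0,1)$ and sandwiched objective, the best ratio achievable with budget $(1+\delta)B$ and polynomially many queries is $\Theta(1/\delta)$ as $\delta\to0$.
\end{corollary}

\subsection{Approximate Best-Response Monotonicity}

\begin{lemma}[Approximate Best-Response Monotonicity]\label{lem:brm}
Let $S$ be an equilibrium of $\ba$, let $i$ be an agent, and let $\alpha'>\alpha_i$. If $X$ maximizes $\alpha'f(X)-c(X)$ over $X\subseteq T_i$, then
\[
f(X)\ge\bigl(1-(\alpha_i/\alpha')^2\bigr)f(S_i).
\]
\end{lemma}
\begin{proof}
Let $r=\alpha_i/\alpha'$. We have
\begin{align*}
c(S_i)-c(X)&\le\alpha_i\bigl(f(S)-f(X\cup S_{-i})\bigr)&&\text{($S$ is an equilibrium)}\\
&\le\alpha_if(S_i\mid X)&&\text{(monotonicity and submodularity)}\\
&\le r\,c(S_i)&&\text{($X$ is at least as good as $X\cup S_i$ at share $\alpha'$).}
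\end{align*}
Agent $i$ does not gain from deviating to $\emptyset$, so $c(S_i)\le\alpha_if(S_i\mid S_{-i})\le\alpha_if(S_i)$. Comparing $X$ with $S_i$ at share $\alpha'$ now gives
\[
\alpha'f(X)\ge\alpha'f(S_i)-\bigl(c(S_i)-c(X)\bigr)\ge(\alpha'-r\alpha_i)f(S_i)=\alpha'(1-r^2)f(S_i).\qedhere
\]
\end{proof}

The contribution of all agents but one is handled by the scaling argument of \cite{DEFK25a,DEFK25b}. Let $\Pi_B$ be the optimal unbudgeted profit of the instance with costs $c/B$.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $B\in(0,1]$. A pair in $\CC(B)$ with profit at least $\Pi_B/\rho$ can be computed in polynomial time. For every $(\ba,S)\in\CC(B)$ there is an agent $i$ with $f(S)\le f(S_i)+24\Pi_B$.
\end{lemma}
\begin{proof}
The equilibria of $\ba'$ under the costs $c/B$ are the equilibria of $B\ba'$ under the costs $c$. Fact~\ref{fact:defk} gives a pair $(\ba',S')$ with profit at least $\Pi_B/\rho$ under $c/B$. If this profit is positive, then $\sum_i\alpha'_i<1$, so $(B\ba',S')$ lies in $\CC(B)$ and has at least the same profit. Otherwise $\Pi_B=0$, and we return the zero contract with the empty profile.

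For the second claim, let $P$ be a set of agents with $\sum_{j\in P}\alpha_j\le B/2$, and let $S_P=\bigcup_{j\in P}S_j$. Under the costs $c/B$, offer $4\alpha_j/(3B)$ to each $j\in P$ and nothing to the others. These shares sum to at most $2/3$. Since $c(S_j)\le\alpha_jf(S_j\mid S_{-j})$, the price of $S_P$ in Fact~\ref{fact:defk}(a) is at most
\[
\tfrac34\sum_{j\in P}f(S_j\mid S_{-j})\le\tfrac34f(S_P),
\]
where the inequality is by submodularity. So a demand set has reward at least $f(S_P)/4$, and $\Pi_B\ge f(S_P)/12$.

Order the agents, and let $i$ be the first one at which the cumulative share exceeds $B/2$, or any agent if there is none. The agents before $i$ have total share at most $B/2$, and so do the agents after $i$. The claim follows by subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}(a)]
The first candidate is the pair computed in Lemma~\ref{lem:decomp}. For each agent $i$ there is one more candidate, which pays $(1+\delta)B$ to $i$ alone. In it, the other agents do nothing and $i$ plays a best response, found with one demand query. We return the candidate of largest reward, and call this reward $V$. Let $S$ be an optimal profile under budget $B$, and let $i$ be the agent of Lemma~\ref{lem:decomp}. By Lemmas~\ref{lem:brm} and~\ref{lem:decomp},
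\[
f(S)\le f(S_i)+24\Pi_B\le\frac{V}{1-(1+\delta)^{-2}}+24\rho V=\Bigl(\frac1{\delta(2+\delta)}+1+24\rho\Bigr)V .\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:auglower}

As in \cite{FGPS26a}, agent $0$ has a good action $\G$ and a bad action $\Bad$. An augmented budget may suffice to hire many helpers, so we cannot rely on the budget to limit their number. Instead, a small set of helpers will leave $\Bad$ too attractive, and a typical large set will make $\G$ less valuable. The hidden set is large, yet it barely affects the value of $\G$.

\begin{definition}[Parameterized Instances]
Fix an integer $q>2/\eta$ and let $\theta=1/q$. For an integer $t\ge1$, let $k=q^2t$ and $|E|=6q^3t$, and let $T=E\cup\{\G,\Bad\}$. For $H\subseteq E$ of size $k$ and $Y\subseteq E$, define
\[
\mu(Y)=\min\Bigl\{1,\frac{|Y|}{k}\Bigr\},\quad
\psi_0(Y)=\min\Bigl\{1,\frac{|Y|}{qt}\Bigr\},\quad
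\psi_H(Y)=\min\Bigl\{1,\frac{|Y\setminus H|+\min\{|Y\cap H|,t\}}{qt}\Bigr\}.
\]
Let $M=(1-2\theta)/\delta$. Writing $Y=S\cap E$, the reward is
\[
f_H(S)=M\cdot\one[\G\in S]+\min\{1,\ \mu(Y)+\one[\Bad\in S]\}+\min\{1,\ \psi_H(Y)+\one[\G\in S]+\one[\Bad\in S]\},
\]
and $f_0$ is defined in the same way using $\psi_0$. Choose $\lambda$ with $1+\delta<\lambda<1+(1-\theta)/M$, and let $\beta=(1+\delta)B/\lambda<B$. Agent $0$ owns $\G$ and $\Bad$. The costs are
\[
c_\G=\beta(M+1-\theta),\qquad c_\Bad=\beta(1-\theta),\qquad c_e=(B-\beta)/k^2\quad(e\in E).
\]
\end{definition}

Sums and truncations of monotone submodular functions are monotone and submodular, so $f_H$ and $f_0$ are too. Also $f_H\le f_0$, and both equal $M+2$ on $T$. We say that $Y$ \emph{exposes} $H$ if $\psi_H(Y)\ne\psi_0(Y)$.

\begin{lemma}\label{lem:auggap}
Under $f_H$, we have $\OPT(B)=M+2$. If $(\ba,S)\in\CC((1+\delta)B)$ and $Y=S\cap E$ does not expose $H$, then $f_H(S)\le2$.
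\end{lemma}
\begin{proof}
The profile $H+\G$ has reward $M+2$. Pay $\beta$ to agent $0$. Since $\mu(H)=1$ and $\psi_H(H)=\theta$, he is indifferent between $\emptyset$, $\{\G\}$ and $\{\Bad\}$, and taking both actions is worse. Given $\G$, each of the first $k$ actions taken from $E$ adds $1/k$ to the reward, and further ones add nothing. So $H+\G$ is an equilibrium if each helper in $H$ receives $(B-\beta)/k$, or if a single owner of $E$ receives $B-\beta$. The total payment is $B$.

For the second claim it suffices to show that $\G\notin S$. Suppose that $\G\in S$, and note that $\alpha_0\le\lambda\beta$ and $\lambda M<M+1-\theta$.

If $\Bad\in S$ or $|Y|\ge qt$, then the last term of $f_H$ equals $1$ even without $\G$, because $\psi_H(Y)=\psi_0(Y)$. Dropping $\G$ then reduces the payment to agent $0$ by $\alpha_0M\le\lambda\beta M<c_\G$, so it is a profitable deviation.

Otherwise $\Bad\notin S$ and $\mu(Y)<\theta$. Replacing $\G$ with $\Bad$ saves the cost $\beta M$ and reduces the reward by $M-1+\mu(Y)$. The payment falls by at most $\lambda\beta\max\{0,M-1+\theta\}$. This is less than $\beta M$, since $\lambda M<M+\lambda(1-\theta)$. So this deviation is profitable too.
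\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}(b)]
Choose $H$ uniformly. Fix $Y\subseteq E$ and a subset $Y'\subseteq Y$ of size $\min\{|Y|,qt\}$. If $Y$ exposes $H$, then $|Y\cap H|>t$ and $|Y\setminus H|<qt-t$. This implies $|Y'\cap H|>t$, by the first inequality if $Y'=Y$ and by the second otherwise. By a union bound over the $t$-subsets of $Y'$, the probability of this event is at most
\[
\binom{qt}{t}\Bigl(\frac{k}{|E|}\Bigr)^t\le\Bigl(\frac{eq}{6q}\Bigr)^t\le2^{-t}.
\]
By Lemmas~\ref{lem:hide} and~\ref{lem:auggap}, an algorithm with $\ell$ queries finds a pair in $\CC((1+\delta)B)$ of reward above $2$ with probability at most $(\ell+1)2^{-t}$, where $t=\Omega(m)$. A reward of at most $2$ gives a ratio of at least
\[
\frac{M+2}{2}=\frac{1-2\theta}{2\delta}+1>\frac{1-\eta}{2\delta}+1.\qedhere
\]
\end{proof}

\section{The Unbudgeted Case}

\begin{theorem}[Budget One]\label{thm:one}
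Let $B=1$, and let $\varphi$ be the convex combination of profit, welfare and reward with weights $\lambda_1,\lambda_2,\lambda_3$. If $\lambda_3=0$, then for submodular $f$ there is a polynomial-time $(24\rho+1)$-approximation using value and demand queries. If $\lambda_3>0$, then the lower bounds of Corollary~\ref{cor:dichotomy} hold, in particular for submodular $f$ and two agents.
\end{theorem}
\begin{proof}
On $\CC(1)$, profit and welfare lie in $[0,f(S)]$, so $\lambda_3f(S)\le\varphi(\ba,S)\le f(S)$. If $\lambda_3>0$, apply Theorem~\ref{thm:main} with $B=1$ and with $\eps$ such that $\lambda_3(1-\eps)>K(m)\eps$.

Let $\lambda_3=0$. The first candidate is the pair computed in Lemma~\ref{lem:decomp}, whose value is at least $\Pi_1/\rho$. For each agent $i$, another candidate gives the share $1$ to $i$ alone, with the other agents doing nothing. Its value is $\lambda_2\omega_i$, where $\omega_i=\max_{X\subseteq T_i}\{f(X)-c(X)\}$. Let $V$ be the best value of a candidate. Every pair in $\CC(1)$ has profit at most $\Pi_1$. By Lemma~\ref{lem:decomp}, its welfare is at most $f(S_i)-c(S_i)+24\Pi_1\le\omega_i+24\Pi_1$ for some $i$. So its value is at most $24\Pi_1+\lambda_2\omega_i\le(24\rho+1)V$.
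\end{proof}

\appendix
\section{Inapproximability for Coverage Instances}\label{app:coverage}

Every reward function has a unique expansion $f(S)=\sum_{\emptyset\ne J\subseteq T}x_J\one[S\cap J\ne\emptyset]$. By M\"obius inversion,
\[
x_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\bigl(f(T)-f(T\setminus I)\bigr).
\]
The function is a \emph{coverage} function if all $x_J$ are nonnegative. Coverage functions are submodular.

\begin{proposition}
Let $B\in(0,1]$ and $\eps=\eps(m)\in(0,1/2)$. For coverage rewards and two agents, one of whom has two actions, distinguishing high instances from instances that are low for CCE requires $\Omega(2^m)$ value and demand queries.
\end{proposition}
\begin{proof}
Agent $0$ owns $\G$ and $\Bad$, and agent $1$ owns a set $E$ of $m-2$ actions of cost zero. Let $M=3/\eps$, $c_\Bad=B$ and $c_\G=B(M+1+2^{-m})$. For $H\subseteq E$, define
\begin{align*}
f_0(S)&=M\cdot\one[\G\in S]+2\cdot\one[S\cap\{\G,\Bad\}\ne\emptyset]+1-2^{-|S|},\\
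f_H(S)&=f_0(S)-2^{-m}\cdot\one[S=H+\Bad].
\end{align*}
All coefficients of $1-2^{-|S|}$ equal $2^{-m}$, and the perturbation changes each coefficient by at most $2^{-m}$. So $f_0$ and $f_H$ are coverage functions.

Under $f_H$, give agent $0$ the share $B$. Against $H$, he is indifferent between $\{\G\}$ and $\{\Bad\}$, and his other two options are worse. Agent $1$ is indifferent between all his options. So $H+\G$ is an equilibrium. Its reward is at least $M$ and $f_H(T)\le M+3$, so the instance is high.

Under $f_0$, at share $B$, the set $\{\Bad\}$ is the unique best response of agent $0$ to every $Y\subseteq E$. So he plays it in every CCE, and the reward is at most $3$. At a share $\alpha<B$, apply~\eqref{eq:shift} with $\beta=B$ and $X^\circ=\{\Bad\}$, as in Lemma~\ref{lem:sound}. It shows that every CCE has expected reward at most $\Ex f_0(Y+\Bad)\le3$. Since $3\le\eps f_0(T)$, this instance is low.

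The claim follows from Lemma~\ref{lem:hide}, with $H$ uniform, ``exposes'' meaning $Y=H$, and $\pi=2^{-(m-2)}$.
\end{proof}

\end{document}
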